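# Chiral symmetry breaking and color superconductivity in a random matrix model with all Matsubara frequencies

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the random matrix model of Vanderheyden and Jackson for chiral and diquark condensation without truncating the sum over Matsubara frequencies. This sum has been expected to leave the phase topology unchanged. We prove that it does not. A diquark phase exists if and only if the coupling ratio $B/A$ exceeds $N_c/4$, so single-gluon exchange produces no such phase for any $N_c\ge3$. For three colors, the topology familiar from QCD models occurs exactly when $3/4<B/A<(\sqrt3/2)\log(2+\sqrt3)$. We also find two topologies outside the known list of six. We then allow an arbitrary bounded spectrum of quark kinetic energies and show that $N_c/4$ is the sharp threshold for pairing at every overall coupling strength. Single-gluon exchange with three colors lies on this threshold, and it gives pairing for every spectrum except the one with no kinetic energy.

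## I. Introduction

Cold and dense quark matter is expected to form Cooper pairs [1,2]. In two-flavor models of the Nambu–Jona-Lasinio (NJL) type [3], pairing competes with chiral symmetry breaking, and the outcome is usually the same. A first-order line separates a chiral phase from a denser diquark phase, which melts through a second-order transition. The boundary between the chiral and symmetric phases contains a tricritical point. We call this structure, with no phase carrying both condensates, the *QCD topology*.

Vanderheyden and Jackson [4,5] derived it from a random matrix model. Their phase diagram depends on a single ratio $r=B/A$ of diquark to chiral attraction, and they found six topologies. For $N_c=3$, the QCD topology occupies $0.418<r<1.05$. Single-gluon exchange gives $r=N_c/(2N_c-2)=3/4$, well inside this range, and they concluded that the topology is robust. The model was later extended to instanton molecules and to three flavors [6].

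That calculation retains only the lowest Matsubara frequencies. The full sum is known for the model without pairing [7] and for two colors with $r=1$ [8], and in both cases it only deforms the diagram. Refs. [5,9] argue that the sum always acts as a monotonic change of coordinates. To our knowledge, this has not been tested for $N_c\ge3$ with both condensates.

Our purpose is to locate the global minima of the untruncated potential analytically, and to find which part of the robustness claim survives. We prove three statements.

* **(A)** A diquark condensate occurs somewhere in the $(\mu,T)$ plane if and only if $r>N_c/4$.
* **(B)** The QCD topology holds for $N_c/4<r\le25N_c/68$. For $N_c=3$ it holds if and only if $3/4<r<\alpha_t$, where $\alpha_t=(\sqrt3/2)\log(2+\sqrt3)\approx1.1405$. A seventh topology occurs just above $\alpha_t$, and an eighth at large $N_c$.
* **(C)** Give the quarks any bounded spectrum of kinetic energies, not concentrated at zero. Then a diquark condensate occurs for every overall coupling strength if and only if $r\ge N_c/4$.

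As in Ref. [5], the fields are homogeneous and only the chiral and scalar diquark channels are kept. The current quark mass is zero.

Section II defines the model. Section III proves (A) and (B), except for the case of large $N_c$. Section IV treats that case and proves (C), and Sec. V concludes. The Appendix contains three estimates used in Sec. III.

## II. Formulation of the model

### A. The partition function

For matrices of size $N\to\infty$, the partition function is dominated by the global minimum of a potential $\Omega(\sigma,\Delta)$, where $\sigma\ge0$ and $\Delta\ge0$ are the chiral and diquark fields. In Ref. [5], an excitation of energy $E$ contributes $\log(E^2+\pi^2T^2)$. Summing over all frequencies $(2n+1)\pi T$ replaces this term by $\log\cosh(E/2T)$, up to a field-independent constant. Thus

$$
\Omega=A\Delta^2+B\sigma^2-T\sum_\pm\Big\{(N_c-2)\log 2\cosh\frac{\sigma\pm\mu}{2T}+2\log2\cosh\frac{E_\pm}{2T}\Big\},\tag{1}
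$$

with $E_\pm=[(\sigma\pm\mu)^2+\Delta^2]^{1/2}$ and $A,B>0$. The normalization is that of Ref. [8], whose potential is the case $N_c=2$, $A=B$. Another normalization would multiply $A$ and $B$ by a common factor and leave $r$ unchanged.

### B. The pressure function

For $T>0$ we set

$$x=\mu/T,\quad s=\sigma/T,\quad u=s^2,\quad v=\Delta^2/T^2,\quad a=AT,\quad b=BT .$$

We also write $y=s/2$, $c=\cosh y$ and $D=\cosh s+\cosh x$. The pressure is $-\Omega$, where

$$
\Omega/T=bu+av-2[f(X_+)+f(X_-)]-(N_c-2)g(u),\qquad X_\pm=(s\pm x)^2+v .\tag{2}
$$

Here $f(X)=\log2\cosh(\sqrt X/2)$, and $g(u)=\log 2D$ is the value of $f(X_+)+f(X_-)$ at $v=0$. We have $g'(u)=\sinh s/(2sD)$ and

$$
f'(X)=\sum_{n\ge0}\frac1{X+(2n+1)^2\pi^2}=\frac1{8K(X)},\qquad
K(X)=\frac{\sqrt X}2\coth\frac{\sqrt X}2=1+\sum_{n\ge1}\frac{2X}{X+4\pi^2n^2}.\tag{3}
$$

The function $K$ is increasing and concave.

Since $\Omega$ is strictly convex in $v$, the optimal $v$ at fixed $u$ is unique. It is positive exactly when $a<a_0(u)$, where

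$$
a_0(u)=2\sum_\pm f'\big((s\pm x)^2\big)=\frac1D\int_0^1\cosh(xt)\cosh(s-st)\,dt=2g'(u)(1+Q)\tag{4}
$$

and

$$
Q=x\int_0^1\sinh(xt)\,\frac{\sinh(s-st)}{\sinh s}\,dt=\frac{x^2}{s^2-x^2}\Big(1-\frac{s\sinh x}{x\sinh s}\Big).\tag{5}
$$

The integral shows that $Q$ decreases with $s$ and increases with $x$.

Finally, let $L(u)=g(u)-g(0)$. For $u>0$, define $\Lambda$ by

$$
1+\Lambda=\frac{L}{ug'}=\frac{\Psi(z)}{K(u)},\qquad \Psi(z)=\Big(1+\frac1z\Big)\log(1+z),\qquad z=\frac{2\sinh^2y}{1+\cosh x}.\tag{6}
$$

The second equality follows from $L=\log(1+z)$ and $ug'=K(u)z/(1+z)$. Since $\Psi'(z)=\int_0^1t\,dt/(1+tz)$, the function $\Psi$ is increasing and concave. Hence $\Lambda$ decreases with $x$ at fixed $s$.

## III. Exploring the phase diagrams

Following Ref. [5], we distinguish the trivial phase, the chiral phase ($v=0$), the diquark phase ($u=0$) and the mixed phase ($u,v>0$). We first compare the pure phases and find when a mixed state can be a global minimum. We then describe the diagrams in order of increasing $r$.

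**The pure phases.** Their pressures relative to the trivial state are, in units of $T$,

$$
P_\chi=\max_{u\ge0}[N_cL(u)-bu],\qquad P_\Delta=\max_{v\ge0}[4f(x^2+v)-4f(x^2)-av].
$$

They are positive when $b<N_c\beta(x)$ and $a<a_c(x)$, respectively, where

$$
\beta(x)=\sup_{u>0}\frac{L(u)}u,\qquad a_c(x)=\frac{\tanh(x/2)}x .\tag{7}
$$

Both functions decrease strictly with $x$.

The sign of $g''$ is that of

$$
s-\sinh s\cosh s+\cosh x\,(s\cosh s-\sinh s)=\sum_{n\ge1}(2n\cosh x-4^n)\frac{s^{2n+1}}{(2n+1)!}.
$$

Let $x_3=\log(2+\sqrt3)$, so that $\cosh x_3=2$. For $x\le x_3$, $g$ is concave. Then $\beta=g'(0)=1/(2+2\cosh x)$, and the chiral transition is of second order.

For $x>x_3$ the coefficients change sign once, so $g$ is first convex and then concave. The supremum in Eq. (7) is attained at the unique $u>0$ with $\Lambda=0$, and the transition is of first order. This recovers the tricritical point of Ref. [7]. Appendix A.1 shows that

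$$
\Lambda=0\ \Rightarrow\ \cosh x>1+c,\qquad\quad
\Lambda\ge0\ \Rightarrow\ \cosh x<1+\tfrac{27}{25}c\ \text{ and }\ Q<\tfrac9{25}.\tag{8}
$$

The competition between the two pure phases is governed by $R(x)=N_c\beta(x)/a_c(x)$. We claim that

$$
R(x)\ \text{decreases strictly from } N_c/2 \text{ at } x=0 \text{ to } N_c/4 \text{ as } x\to\infty .\tag{9}
$$

For $x\le x_3$ we have $R=N_cx/(2\sinh x)$, which decreases. For $x>x_3$, differentiating $L/u$ at its maximum and using Eq. (6) gives $\beta'/\beta=-\tanh(x/2)/K(u)$. Thus

$$
\frac{R'}R=\frac1x-\frac1{\sinh x}-\frac{\tanh(x/2)}{K(u)} .
$$

Equation (8) gives $y<x$, so

$$
K(u)=y\coth y<x\coth x<\frac{x(\cosh x-1)}{\sinh x-x}.
$$

The last step is equivalent to $\sinh x<x\cosh x$. It follows that $R'<0$. Equation (8) also shows that $x-y$ stays bounded. Hence $\beta=g'(u)\sim1/(4x)$ at large $x$, which completes the proof of Eq. (9).

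**A necessary condition for mixed order.** Consider first $x=0$. Concavity gives $2g(u+v)+(N_c-2)g(u)\le N_cg(u+2v/N_c)$. For $r<N_c/2$, any paired state therefore lies strictly above an unpaired one.

Now let $x>0$, fix $a$, and define

$$J(u)=\max_{v\ge0}\{2f(X_+)+2f(X_-)-av\}.$$

The maximizer is unique, so $J'$ is continuous. Where $v>0$, the diquark gap equation lets us write $f'(X_\pm)=a(1\mp\xi)/4$ with $0\le\xi<1$. Equivalently, $K(X_\pm)=K_\pm\equiv1/[2a(1\mp\xi)]$. Differentiating $J$ and using $X_+-X_-=4xs$ gives

$$
J'(u)=a\Big(1-\frac{x\xi}s\Big),\qquad s=\frac{h(\xi)}{4ax}\,\frac{\xi}{1-\xi^2},\qquad h(\xi)\equiv\frac{X_+-X_-}{K_+-K_-}.\tag{10}
$$

Appendix A.2 shows that $h$ is nondecreasing. Hence $\xi/s$ decreases strictly with $s$, and $J$ is strictly convex on every interval where $v>0$.

Suppose that $(u,v)$ is a mixed global minimum. We show that $J$ is convex on all of $[0,u]$. By Eq. (4), $a_0$ decreases on the half-line where $g$ is concave. An unpaired point $u'<u$ has $a_0(u')\le a<a_0(u)$. It must therefore lie in the range where $g$ is convex, and there $J'=2g'$ increases as well.

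The chiral gap equation is $b=J'(u)+(N_c-2)g'(u)$. Using it to compare the mixed state with the best state at $u=0$, we find

$$
(N_c-2)\,ug'\Lambda\ \ge\ I\equiv\int_0^u[J'(u)-J'(u')]\,du'>0 .\tag{11}
$$

For $N_c=2$ this is impossible, whatever the value of $r$. For $N_c\ge3$ it requires $\Lambda>0$.

With $\gamma=g'(u)/a$ and $\epsilon=x\xi/s$, the chiral gap equation reads

$$
r=1-\epsilon+(N_c-2)\gamma .\tag{12}
$$

Let $\gamma_0=g'/a_0=1/(2+2Q)$. Then $\gamma>\gamma_0$, because $a<a_0$. At fixed $u$, the quantity $\xi=[K(X_+)-K(X_-)]/[K(X_+)+K(X_-)]$ decreases with $v$, since $K$ is increasing and concave. At $v=0$, direct differentiation of $g$ gives $1-\epsilon=2\gamma_0$. Combining these facts with Eq. (8), every mixed minimum satisfies

$$
r>N_c\gamma_0=\frac{N_c}{2(1+Q)}>\frac{25}{68}N_c .\tag{13}
$$

For $N_c=3$ this gives $r>1.102$. Appendix A.3 uses the size of $I$ to improve the bound:

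$$
\text{for } N_c=3,\ \text{there is no mixed global minimum if } r\le8/7 .\tag{14}
$$

The two-color result also determines the trivial phase for every $r$. Equation (2) is the sum of a two-color potential with chiral coupling $2b/N_c$ and $N_c-2$ copies of $bu/N_c-g(u)$. If $P_\chi=P_\Delta=0$, the trivial state minimizes each term. Hence it is a global minimum exactly when

$$
b\ge N_c\beta(x)\quad\text{and}\quad a\ge a_c(x).\tag{15}
$$

**The sequence of phases at fixed temperature.** Assume that Eq. (13) or Eq. (14) excludes mixed minima. In particular, $r<N_c/2$. If $b\ge N_c/4$, then $a>1/2=a_c(0)$ and the system is trivial for all $x$.

For $b<N_c/4$, define $x_\chi$ by $N_c\beta(x_\chi)=b$. It grows from $0$ to $\infty$ as $T$ decreases. The difference $P_\chi-P_\Delta$ is positive at $x=0$. At any of its zeros in $(0,x_\chi)$, the chiral state is a global minimum. Equation (4) then gives $a\ge a_0(u)>\sinh x/(xD)$, so that

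$$
\frac{\partial}{\partial x}(P_\chi-P_\Delta)=(N_c-2)\Big[\frac{\sinh x}D-\tanh\frac x2\Big]+2\Big[\frac{\sinh x}D-ax\Big]<0 .\tag{16}
$$

There is thus at most one zero, and it depends smoothly on $T$. Two cases arise.

* If $r>R(x_\chi)$, then $P_\Delta(x_\chi)>0$ and there is exactly one zero. The sequence with increasing $\mu$ is chiral, diquark, trivial. The first transition is of first order and the second is of second order.
* If $r<R(x_\chi)$, then $P_\Delta$ vanishes near $x_\chi$ and there is no zero. The chiral phase passes directly to the trivial phase.

The second description also holds at $r=R(x_\chi)$, since a zero would persist at slightly higher $T$.

**Pure chiral condensation:** ($r\le N_c/4$). By Eq. (9), the second case applies at every temperature. No global minimum has $\Delta\ne0$. This range includes single-gluon exchange for all $N_c\ge3$, with equality at $N_c=3$.

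Conversely, let $r>N_c/4$. We can choose $x$ with $R(x)<r$, and then $T$ with $b>N_c\beta$ and $a<a_c$. The best unpaired state is then trivial, and it is unstable against pairing. This proves (A).

**The QCD topology:** ($N_c/4<r\le25N_c/68$, or $3/4<r<\alpha_t$ for $N_c=3$). There is a unique $x_*$ with $R(x_*)=r$. Let $T_*$ be the temperature at which $x_\chi=x_*$. The first case above applies for $T<T_*$, and the second for $T\ge T_*$.

By Eq. (16), the boundary between the chiral and diquark phases is a single smooth curve. It ends at $(x_*,T_*)$, because there is no zero with $x<x_*$ at $T_*$.

A first-order segment separates the chiral and trivial phases exactly when $x_*>x_3$, that is, when

$$
r<R(x_3)=\frac{\log(2+\sqrt3)}{2\sqrt3}\,N_c\approx0.3802\,N_c .\tag{17}
$$

For $N_c=3$ we have $R(x_3)=\alpha_t<8/7$. This establishes the QCD topology in both stated ranges.

For every $r\ge R(x_3)$, Eqs. (9) and (15) show that the first-order segment is absent. The window $3/4<r<\alpha_t$ is therefore exact.

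**A bicritical point without mixed order:** ($\alpha_t<r\le8/7$ for $N_c=3$). Now $x_*<x_3$. Both boundaries of the trivial phase are of second order, and they meet the first-order line at a bicritical point. By Eq. (14), there is no mixed phase anywhere.

This is a seventh topology. In Ref. [5] the mixed phase appears before the tricritical point is lost, so every diagram without that point has a mixed phase on the $T=0$ axis. A similar merging of the two second-order lines has been seen numerically in an NJL model [10].

**Onset of the mixed phase at zero temperature:** ($N_c=3$, $1\le r\le3/2$). We choose units with $A=1$. At $T=0$, the best state with $\sigma=0$ has $\Omega=-1-\mu-\mu^2$ for $\mu\le1$. The chiral solution has $\sigma=3/(2r)$ and $\Omega=-9/(4r)$. For $\mu\ge1$ the trivial state is a global minimum, by the limit of Eq. (15).

For $0<\mu\le1$, write $\sigma=pq$ and $\Delta^2=(p^2-\mu^2)(1-q^2)$, with $p\ge\mu$ and $0\le q\le1$. Then $E_++E_-=2p$ and

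$$
\Omega=p^2[1+(r-1)q^2]-\mu^2(1-q^2)-2p-\max(pq,\mu).
$$

This is the smaller of two expressions. The one containing $\mu$ in the last term is linear in $q^2$, so it cannot fall below the pure states. The one containing $pq$, minimized over all real $p$, gives

$$
\omega=-\mu^2(1-q^2)-\frac{(1+q/2)^2}{1+(r-1)q^2},\qquad
\frac{\partial\omega}{\partial q^2}=\mu^2-\frac{(1/q+1/2)\,[1/2-(r-1)q]}{[1+(r-1)q^2]^2}.
$$

The derivative increases with $q$. The minimum is therefore the chiral value at $q=1$ as long as $\mu\le\mu_{\rm mix}=t/(1-t^2)$, where $r=\frac32(1-t^2)$. Just above $\mu_{\rm mix}$, the chiral state is unstable against pairing.

For each $q$, the difference $\omega+1+\mu+\mu^2$ increases with $\mu$. A mixed state thus falls below both pure states somewhere if and only if the chiral state is strictly favored at $\mu_{\rm mix}$. This condition is $2t^4<(1-2t)(1-t^2)$. Equality holds at $t\approx0.44906$, so the condition reads

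$$
r>\alpha_m\approx1.1975 .\tag{18}
$$

Throughout $\alpha_t<r<\alpha_m$, the original tricritical point is gone and the $T=0$ axis has no mixed phase. The diagram is then none of the six of Ref. [5]. Table 1 collects the thresholds.

*Table 1. Characteristic values of $B/A$ for $N_c=3$.*

| | Lowest frequencies [5] | All frequencies |
|---|---|---|
| Onset of diquark condensation | 0.418 | 3/4 |
| Loss of the tricritical point | 1.061 | 1.1405 |
| Mixed phase at $T=0$ | 1.050 | 1.1975 |
| Single-gluon exchange | 3/4 | 3/4 |

## IV. Discussion

**Why the frequency sum matters.** At $T=0$ every retained frequency vanishes. Any finite truncation therefore has the zero-temperature phases of Ref. [5], with a diquark phase for $r>0.139N_c$. The infinite sum does not commute with the limit $T\to0$. It places the chiral transition of the unpaired system at $\mu=N_c/(4B)$ and the end of pairing at $\mu=1/A$. For $0.139N_c<r<N_c/4$, the order of these two points is reversed, which no monotonic change of coordinates can achieve.

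**Arbitrary kinetic energies.** We now replace $\sigma$ by $\sqrt{\sigma^2+k^2}$ in the quark terms of Eq. (1). We average these terms with a probability measure $\rho$ on $k\ge0$, whose support has a finite maximum $k_m$. The choice $d\rho\propto k^2dk$ gives the mean-field NJL model with a sharp three-momentum cutoff, for which $r=G_D/G_S$ [3].

Pairing at an exposed Fermi surface is the familiar Cooper instability [1]. At strong coupling, however, the first-order chiral transition can pass over the whole band, and that argument no longer applies. Statement (C) covers all couplings.

*Sufficiency.* Let $r\ge N_c/4$ and $k_m>0$. At $T=0$ and $\mu>0$,

$$
\Omega(\sigma,0)-\Omega(0,0)=B\sigma^2-N_c\int d\rho\,\big[\max(\sqrt{k^2+\sigma^2},\mu)-\max(k,\mu)\big].
$$

For $k\ge\mu$, the bracket is at most $\sigma^2j$ with $j=1/(2k)$. For $k\le\mu$, the same bound holds with $j=1/(2w)$, where $w=\mu+\sqrt{\mu^2-k^2}$. This follows from the identity $E^2-k^2-2w(E-\mu)=(E-w)^2$.

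The function $S(\mu)=\int j\,d\rho$ is continuous for $\mu>0$. The best unpaired state is trivial whenever $N_cS<B$. That state is unstable against pairing whenever

$$
\Pi(\mu)\equiv\frac12\int d\rho\,\Big(\frac1{|k-\mu|}+\frac1{k+\mu}\Big)>A ,
$$

where $\Pi$ may be infinite. We look for a value of $\mu$ satisfying both conditions.

For $\mu\ge k_m$, we have $\Pi=\int d\rho\,\mu/(\mu^2-k^2)$, which decreases to zero. Let $\mu_*$ be the smallest $\mu\ge k_m$ with $\Pi\le A$. For $0<k<\mu$,

$$
4j=\frac{2}{\mu+\sqrt{\mu^2-k^2}}<\frac{\mu}{\mu^2-k^2},\tag{19}
$$

with equality at $k=0$. Therefore $N_cS(\mu_*)<N_cA/4\le B$. By continuity, $N_cS<B$ in a neighborhood of $\mu_*$.

It remains to find a point in this neighborhood with $\Pi>A$. If $\mu_*>k_m$, any point just below $\mu_*$ will do.

If $\mu_*=k_m$, take a short interval ending at $k_m$. It has positive measure. Bisect it repeatedly, always keeping the closed half of larger measure. The limit point $\mu$ satisfies $\rho([\mu-\delta,\mu+\delta])\ge\text{const}\cdot\delta$ for all small $\delta$, with a positive constant. Hence $\Pi(\mu)=\infty$.

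At the chosen $\mu$, a paired state lies strictly below all unpaired states. This persists at small $T>0$, because $\Omega$ changes by $O(T)$ uniformly in the fields.

*Necessity.* Let $r<N_c/4$. We show that there is no pairing at any $(\mu,T)$ once $Ak_m$ is small enough. By scaling, we may fix $A$ and $B$ and let $k_m\to0$.

Suppose that paired minima exist along such a sequence. They obey

$$
A=\int d\rho\sum_\pm\frac{\tanh(E_\pm/2T)}{2E_\pm}.\tag{20}
$$

The fields are bounded, because the quark terms are uniformly Lipschitz in $\sigma$ and $\Delta$. Equation (20) then bounds $T$ and $\mu$. A subsequence therefore converges to a global minimum of Eq. (1), possibly at $T=0$.

Put $A'=4B/N_c<A$. By (A) and continuity, the potential with coupling $A'$ attains its minimum at $\Delta=0$. The two potentials differ by $(A-A')\Delta^2$. The limit point thus has $\Delta=0$ and minimizes both, so the right side of Eq. (20) is at most $A'$ there.

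That right side is continuous at the limit point. For $T>0$ this is clear. For $T=0$, the unpaired minima are $\sigma=N_c/(2B)$ with $\mu\le N_c/(4B)$, and $\sigma=0$ with $\mu\ge N_c/(4B)$. Both have $E_\pm>0$. We obtain $A\le A'$, a contradiction. This proves (C).

For single-gluon exchange, three is therefore the largest number of colors for which pairing is guaranteed at every coupling strength. Statement (C) concerns only the existence of a condensate. With kinetic energy, the two condensates can coexist for some parameters [11].

**Color-dependent chiral fields.** For $N_c=3$, Refs. [4,5] allow different fields $\sigma_1$ and $\sigma_3$ for the paired and unpaired colors. They set $\sigma_1=\sigma_3$ when the additional channel is repulsive. When it is attractive, its coupling satisfies $C\ge2B/3$ [4], and the quadratic term is

$$
\frac B9(2\sigma_1+\sigma_3)^2+\frac C3(\sigma_1-\sigma_3)^2=\frac B3(2\sigma_1^2+\sigma_3^2)+\Big(\frac C3-\frac{2B}9\Big)(\sigma_1-\sigma_3)^2 .
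$$

Without the last term, the potential splits into a one-color problem and a two-color problem with ratio $2r/3$. For $r\le3/4$, statement (A) gives $\Delta=0$ in the latter. Both parts are then minimized by the same chiral field, for which the last, nonnegative term vanishes. The additional freedom does not restore pairing.

**The limit $N_c\to\infty$.** Equations (5) and (8) show that $\Lambda>0$ implies $Q\le\frac13+O(1/x)$. By Eq. (13), a mixed phase with $r<3N_c/8$ is confined to bounded $\mu/T$. We now show that such a phase exists.

Take $x$ large, $\eta=e^{-x}$ and $s=2x-\frac74x\eta$. Expanding in $\eta$ gives

$$
L-ug'=\Big(\frac x8-1\Big)\eta+O(x^2\eta^2),\qquad Q=\frac13+\frac\eta9+O(x\eta^2).
$$

We can thus fix a point with $\Lambda>0$ and $\gamma_0<3/8$. Choose $r/N_c$ strictly between $\gamma_0$ and $3/8$, and set $b=N_cg'(u)$. Then $a=b/r$ is independent of $N_c$, and $a<a_0(u)$.

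After minimization over $v$, the potential per color at a trial point $u'$ is

$$g'(u)u'-g(u')-\frac{J(u')-2g(u')}{N_c}.$$

The difference $J-2g$ is bounded, because $f$ is concave and sublinear. The first two terms have their unique minimum at $u'=u$, because $\Lambda>0$. For large $N_c$ the global minimum therefore lies near $u$, where it is mixed.

This is an eighth topology: the mixed phase exists at finite temperature but occupies no interval of the $T=0$ axis. It also shows that the constant $25/68\approx0.368$ in Eq. (13) cannot be raised to $3/8$.

## V. Conclusions

The full Matsubara sum changes the phase structure of the random matrix model. The onset of pairing moves from $0.139N_c$ to $N_c/4$, and at least two new topologies appear. For three colors, the QCD topology occupies exactly the range $3/4<B/A<(\sqrt3/2)\log(2+\sqrt3)$. Single-gluon exchange lies at its excluded endpoint.

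A different form of robustness holds. For three colors and single-gluon exchange, any nontrivial bounded spectrum of kinetic energies produces a diquark condensate at every coupling strength. No smaller coupling ratio has this property.

Our description of the interior of the phase diagram is complete for $B/A\le25N_c/68$, and for $B/A\le8/7$ when $N_c=3$. At larger ratios we have determined the region of the trivial phase and, for three colors, the onset of mixed order at $T=0$. The shape of the mixed phase at those ratios remains open, as do the effects of current quark masses and of further condensation channels.

## Appendix A: Three estimates

### 1. The first-order line

We prove Eq. (8). On the curve $\cosh x=1+\kappa c$ we have $D=c(2c+\kappa)$, and

$$
\Gamma(y)\equiv ug'-L=\frac{2y\sinh y}{2c+\kappa}-\log\frac{c(2c+\kappa)}{2+\kappa c}.
$$

Differentiation gives

$$
\Gamma'=\frac{2(2+\kappa c)}{(2c+\kappa)^2}\,\Xi,\qquad
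\Xi=y-\Big(\frac{2c+\kappa}{2+\kappa c}\Big)^2\tanh y,\qquad
\Xi'=\frac{\sinh^2y}{c^2(2+\kappa c)^3}\,p_\kappa(c),
$$

where

$$p_\kappa(c)=\kappa^3c^3-(16-10\kappa^2)c^2+3\kappa^3c+2\kappa^2 .$$

Both $\Gamma$ and $\Xi$ vanish at $y=0$.

For $\kappa=1$, we have $p_1=(c-1)(c^2-5c-2)$, which is first negative and then positive. Since $\Xi\to\infty$, the same is true of $\Xi$. Moreover, $\Gamma\to0$ as $y\to\infty$. Hence $\Gamma<0$ and $\Lambda>0$ on this curve.

For $\kappa=27/25$, the inequality $c+3/c\ge2\sqrt3$ gives

$$p_\kappa/c^2>2\sqrt3\,\kappa^3-(16-10\kappa^2)>4.363-4.336>0 .$$

Hence $\Lambda<0$ on this curve. Since $\Lambda$ decreases with $x$, both bounds on $\cosh x$ follow.

It remains to bound $Q$. At $x=y$, Eq. (5) gives $Q=(c-1)/(3c)$, so $Q<1/3$ for $x\le y$. By Eq. (4), $Q$ is an average of $\cosh(xt)-1$ over $0\le t\le1$, with a weight independent of $x$. The ratio $(\cosh xt-1)/(\cosh x-1)$ decreases with $x$. Therefore

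$$
Q\le\frac{\cosh x-1}{3c}\qquad(x\ge y),\tag{A1}
$$

and $Q<9/25$ whenever $\Lambda\ge0$.

### 2. Monotonicity of $h$

Let $W$ be the inverse function of $K$, so that $W''=|K''|/K'^3>0$. We first show that $K^6W''$ is increasing. The series in Eq. (3) gives $K'''/|K''|\le3/(X+4\pi^2)$. Since $\sinh\sqrt X/\sqrt X\ge1+X/6$, we also have

$$
\frac{K'}K=\frac1{2X}\Big(1-\frac{\sqrt X}{\sinh\sqrt X}\Big)\ge\frac1{2(X+6)} .
$$

Consequently,

$$
\frac{d}{dX}\log(K^6W'')=\frac{6K'}K-\frac{K'''}{|K''|}+\frac{3|K''|}{K'}>0 .
$$

Now $h=[W(K_+)-W(K_-)]/(K_+-K_-)$ and $dK_\pm/d\xi=\pm2aK_\pm^2$. Hence

$$
\frac{(K_+-K_-)^2}{2a}\,h'(\xi)=\int_{K_-}^{K_+}\ell(K)\,W''(K)\,dK,\qquad
\ell=K_+^2(K-K_-)-K_-^2(K_+-K).\tag{A2}
$$

The linear function $\ell$ changes from negative to positive at some point $K_*$. The integral is therefore at least $K_*^6W''(K_*)\int\ell K^{-6}dK$.

Equation (A2) holds for any smooth function in place of $W$. For the function $K^{-4}$, the divided difference is $-4(2a)^5(1-\xi^4)$, which increases with $\xi$. Thus $\int\ell K^{-6}dK\ge0$, and $h'\ge0$.

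### 3. Exclusion of the mixed phase for three colors

Suppose that a mixed global minimum exists with $N_c=3$ and $r\le8/7$. Equations (8), (11) and (13) give

$$
Q>5/16,\qquad \cosh x<1+1.08\,c,\qquad \gamma>25/68 .
$$

We derive incompatible lower and upper bounds on $\Lambda$. Both use

$$
x^2<2+1.08\,y^2 .\tag{A3}
$$

To prove Eq. (A3), take $\tau=2+0.08y^2$. The power series of $\cosh\sqrt X$ and the inequality $y\sinh y\ge2(c-1)$ give

$$
\cosh\sqrt{y^2+\tau}\ \ge\ c+\frac{\tau\sinh y}{2y}+\frac{\tau^2}{24}\ \ge\ c+1+0.08(c-1)+\frac16\ >\ 1+1.08\,c .
$$

*Lower bound.* We first show that all of $[0,u]$ is paired. By Eq. (3), $a_0(u')=\sum_n4/\phi_n(u')$, where

$$\phi_n(u')=u'+m_n-\frac{4x^2u'}{u'+m_n},\qquad m_n=x^2+(2n+1)^2\pi^2 .$$

Each $\phi_n$ is convex. Equation (A3) gives $u+m_n>4x^2$, so $\phi_n(u)\ge\phi_n(0)$. Hence $a_0(u')\ge a_0(u)>a$ on $[0,u]$.

We may therefore use Eq. (10) on the whole interval. An integration by parts and the monotonicity of $h$ yield

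$$
I=ax\Big[\xi s-2\int_0^\xi s(\xi')\,d\xi'\Big]\ge axs\xi\Big[1+\frac{(1-\xi^2)\log(1-\xi^2)}{\xi^2}\Big]\ge\frac12axs\xi^3 .
$$

Equation (12) gives $\epsilon\ge\gamma-1/7$. The function $(\gamma-1/7)^3/\gamma$ increases for $\gamma>1/7$, so Eq. (11) becomes

$$
\frac{x^2}{y^2}\Lambda\ \ge\ \frac{2\epsilon^3}\gamma\ \ge\ \frac{136}{25}\Big(\frac{107}{476}\Big)^3>0.0617 .\tag{A4}
$$

*Upper bound.* Put $\lambda=(2+1.08c)/(1+\cosh x)>1$. Appendix A.1 gives $\Psi(z/\lambda)<K(u)$. We claim that

$$
\Lambda<(\lambda-1)\frac{y^2}{3+y^2},\qquad \Lambda<\frac{\lambda-1}3,\qquad \Lambda<\frac{\log\lambda}y .\tag{A5}
$$

The first bound follows from the concavity of $\Psi$, with $\Psi(0)=1$ and $K(u)\le1+y^2/3$. The third follows from $z\Psi'<1$ and $K(u)>y$.

For the second, we use $z\Psi'/\Psi\le1/3$, which gives $1+\Lambda<\lambda^{1/3}$. This inequality for $\Psi$ is equivalent to $\log(1+z)\ge3z/(4+z)$. The difference of the two sides vanishes at $z=0$ and has derivative $(z-2)^2/[(1+z)(4+z)^2]\ge0$.

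When $x\ge y$, Eq. (A1) gives $\cosh x>1+15c/16$, and hence

$$\lambda-1<\frac{0.1425}{15/16+2/c}.$$

Three cases cover all possibilities.

(i) *$x\ge y$ and $y^2\le3/2$.* Here $c<1.85$, so $\lambda-1<0.0706$. Equation (A3) and the first bound in Eq. (A5) give

$$
\frac{x^2}{y^2}\Lambda<0.0706\,\frac{2+1.08y^2}{3+y^2}<0.057 .
$$

(ii) *$x\ge y$ and $y^2\ge3/2$.* The second bound gives

$$
\frac{x^2}{y^2}\Lambda<0.0475\,\frac{1.08+2/y^2}{15/16+2/c}\le0.0475\times1.28=0.0608 .
$$

The middle inequality is equivalent to $2/y^2\le0.12+2.56/c$. For $3/2\le y^2\le11$, it follows from $c\le1.28y^2$. Indeed, $c$ is convex in $y^2$, and its endpoint values are below $1.85$ and $13.81$. For $11\le y^2\le17$, it follows from $c<31$. For $y^2\ge17$, we have $2/y^2<0.12$.

(iii) *$x<y$.* Now $5/16<Q<(c-1)/(3c)$, so $c>16$ and $y>3.46$. Also $Q<x^2/(4y^2-x^2)$, so $x/y>\sqrt{20/21}>0.9758$. Finally,

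$$
\lambda=\frac{2+1.08c}{1+c}\cdot\frac{1+c}{1+\cosh x}<\frac{19.28}{17}\,e^{y-x}.
$$

The third bound gives $x^2\Lambda/y^2<\Lambda<0.126/3.46+0.0242<0.061$.

Each case contradicts Eq. (A4). This proves Eq. (14).
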